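\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Abelian factors and rigidity]{Abelian factors and rigidity of Lie algebras: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barrionuevo and Tirao that, with three
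exceptions, a $k$-step nilpotent Lie algebra with an abelian factor is not
$k$-rigid. Write the algebra as $\n\oplus\K$. If $\n$ is not free $k$-step
nilpotent, we drop one of its relations. If it is free, we adjoin an outer
derivation, which exists by counting dimensions.

We also give short proofs of their construction of linear deformations and of
the failure of $(k+1)$-rigidity for free $k$-step nilpotent Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\K$ of characteristic zero. The Lie brackets
on $\K^n$ form an affine variety $\Lie_n$, whose $\GL_n(\K)$-orbits are the
isomorphism classes. Those which are at most $k$-step nilpotent, or at most
$k$-step solvable, form closed invariant subvarieties $\N_{n,k}$ and
$\Sol_{n,k}$. A bracket is \emph{rigid} in one of these varieties when its orbit
is Zariski open there, and \emph{$k$-rigid} when it is rigid in $\N_{n,k}$.

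The conjecture named after Vergne \cite{V} predicts that nilpotent Lie algebras
are not rigid in $\Lie_n$. Non-rigidity in $\N_{n,k}$ is more delicate, because
a deformation is not allowed to raise the nilpotency index. This paper is about
the following question:
\begin{itemize}
\item Which nilpotent Lie algebras with an abelian factor are $k$-rigid?
\end{itemize}

The answer is due to Barrionuevo and Tirao \cite[Theorem 6.10]{BTS}. Denote by
$\ab_l$ the abelian Lie algebra of dimension $l$ and by $\h_1$ the Heisenberg
Lie algebra of dimension $3$, and assume $k\ge2$, since $\N_{n,1}$ is a point.
Then the only such algebras are $\ab_1$, $\ab_2$ and, for $k=2$,
$\h_1\oplus\ab_1$. The two trivial exceptions are left out of the statement in
\cite{BTS} and are recorded in \cite[Section 2.1]{BT}, where the theorem is
applied to graph Lie algebras.

The only earlier proof we know is the original one. It studies $\n\oplus\ab_l$
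separately for $l\ge3$, $l=2$ and $l=1$. The last case is divided according to
whether $\n/\n^3$ is free $2$-step nilpotent and, when it is, divided again
according to the position of an auxiliary subset of $\n$ in the descending
central series. Four of the five resulting cases use an adapted basis and a
construction of deformations from subalgebras of codimension $2$.

Our proof puts all but one dimension of the abelian factor into $\n$ and asks
whether $\n$ \emph{itself} is free $k$-step nilpotent. If it is not, dropping a
relation gives an algebra with fewer generators than $\n\oplus\ab_1$. If it is,
adjoining an outer derivation gives an algebra with smaller center. Both
degenerate to $\n\oplus\ab_1$ by rescaling one vector. No cocycle has to be
found or checked and no adapted basis is needed. The exception $\h_1$ appears as
the one failure of an inequality $mr\ge m+r$. The complete argument consists of
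Section \ref{sec:prelim}, Lemma \ref{lem:ext} and Section \ref{subsec:nil}.

The ingredients are classical. The rescaling is a contraction in the style of
In\"on\"u and Wigner \cite{IW}; for degenerations to a quotient plus an abelian
factor see Grunewald and O'Halloran \cite{GH}. Building central extensions from
a free presentation goes back to Schur and Hopf in group theory, and the
derivations of free nilpotent Lie algebras are described by Sat\^o \cite{S}.
Moreover, the deformations written down in \cite{BTS} for $l=1$ are themselves
central extensions and semidirect products. Our contribution is the division
into two cases in which the existence of the required extension is immediate.

We also cover the other results announced in the abstract of \cite{BTS}.
Theorem \ref{thm:codim2} obtains the codimension $2$ construction without
expanding the cocycle identity, and Theorem \ref{thm:free-nonrigid} deforms free
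nilpotent Lie algebras without Hall bases. Two arguments that were already short
are recalled for completeness and are not ours: that of Theorem
\ref{thm:nonperfect}, from \cite{BTS}, and that of Theorem \ref{thm:free-rigid},
from Barrionuevo, Sulca and Tirao \cite{BST}.

\section{Some preliminaries}\label{sec:prelim}

We write $Z(\g)$ for the center of a Lie algebra $\g$, and $\g^1=\g$,
$\g^{i+1}=[\g,\g^i]$. Thus $\N_{n,k}$ is defined by the condition $\g^{k+1}=0$.

\subsection{Linear deformations}\label{subsec:lin}

Let $\mathcal X$ be one of the varieties above. A \emph{linear deformation} of
$\mu$ in $\mathcal X$ is a family $\mu_t=\mu+t\varphi$, $t\in\K$, contained in
$\mathcal X$. If $\mu_t\not\cong\mu$ for all $t\ne0$, then $\mu$ is not rigid in
$\mathcal X$, since the preimage of its orbit under $t\mapsto\mu_t$ is $\{0\}$,
which is not open in $\K$.

\subsection{Generators and free nilpotent Lie algebras}

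Let $F=L_{(k)}(m)$ be the free Lie algebra on $x_1,\dots,x_m$ modulo all
brackets of length greater than $k$. It is graded by the degree in each $x_i$.
Any map from the generators to a Lie algebra $\n$ with $\n^{k+1}=0$ extends to a
unique homomorphism $F\to\n$. We need three standard consequences.

\begin{enumerate}
\item[(F1)] \emph{If $\n^{k+1}=0$, then $\n$ is a quotient of $F$ if and only if
$\dim\n/\n^2\le m$.} Necessity is clear. Conversely, if $m$ elements span $\n$
modulo $\n^2$, then their brackets of length $i$ span $\n^i$ modulo $\n^{i+1}$,
so they generate $\n$.

\item[(F2)] \emph{For any $u_1,\dots,u_m\in F$ there is a unique derivation $D$
of $F$ with $Dx_i=u_i$.} Indeed, for $\varepsilon^2=0$, the homomorphism
$F\to F\otimes\K[\varepsilon]$ with $x_i\mapsto x_i+\varepsilon u_i$ has the
form $\mathrm{id}+\varepsilon D$.

\item[(F3)] \emph{If $i\ne j$ and $s<k$, then $\ad_{x_i}^s x_j\ne0$.} To see
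this, map $F$ to $\K T\ltimes\K^k$, where $T$ is a nilpotent Jordan block,
sending $x_i$ to $T$ and $x_j$ to a cyclic vector.
\end{enumerate}

\section{Two constructions of linear deformations}

\subsection{One-dimensional extensions}

\begin{lemma}\label{lem:ext}
Let $\e\in\N_{n,k}$, and let $\n$ be either a quotient of $\e$ by a central line
or an ideal of $\e$ of codimension $1$. If $\e\not\cong\n\oplus\ab_1$, then
$\n\oplus\ab_1$ is not $k$-rigid.
\end{lemma}

\begin{proof}
Identify $\e$ with $\n\oplus\K c$ as a vector space, where $c$ spans the central
line in the first case. The bracket of $\e$ is $\mu+\varphi$, where $\mu$ is the
bracket of $\n\oplus\ab_1$ and, for $u,v\in\n$,
\begin{alignat*}{3}
\varphi(u,v)&\in\K c, &\qquad \varphi(c,u)&=0 &\qquad&\text{in the first case},\\
\varphi(u,v)&=0, & \varphi(c,u)&\in\n &&\text{in the second case}.
\end{alignat*}
For $t\ne0$, replacing $c$ by $t^{-1}c$, respectively by $tc$, turns
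$\mu+\varphi$ into $\mu+t\varphi$. So $\mu+t\varphi\cong\e$ for all $t\ne0$, and
Section \ref{subsec:lin} applies.
\end{proof}

\subsection{Subalgebras of codimension 2}

The next statement is \cite[Theorem 3.1]{BTS}. Nothing later depends on it.

\begin{theorem}\label{thm:codim2}
Let $\h$ be a subalgebra of codimension $2$ of a Lie algebra $(\g,\mu)$. Write
$\g=\langle a_1,a_2\rangle\oplus\h$, and let $a_1^*,a_2^*$ be the linear forms
dual to $a_1,a_2$ that vanish on $\h$. Suppose that $y\in\g$ centralizes $\h$
and that $a_1^*([a_1,h])+a_2^*([a_2,h])=0$ for all $h\in\h$. Then
\[ \mu_t=\mu+t\,(a_1^*\wedge a_2^*\otimes y) \]
is a Lie bracket for every $t\in\K$.
\end{theorem}

\begin{proof}
The Jacobi expression of $\mu_t$ is trilinear and alternating, and
$\dim\g/\h=2$. So it is enough to show that it vanishes when one argument $h$
lies in $\h$, that is, that $A=\mu_t(h,\cdot)=\ad_h$ is a derivation of $\mu_t$.
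Now $\omega=a_1^*\wedge a_2^*$ is an area form on $\g/\h$, where $A$ acts with
trace zero by hypothesis. Hence $\omega(Au,v)+\omega(u,Av)=0$. As $Ay=0$ too,
$A$ is a derivation of $\omega\otimes y$ as well as of $\mu$.
\end{proof}

\section{Lie algebras with an abelian factor}

\subsection{Nilpotent Lie algebras}\label{subsec:nil}

Let $m,k\ge2$ and $F=L_{(k)}(m)$. We consider first the proper quotients of $F$
and then $F$ itself.

\begin{proposition}\label{prop:nonfree}
If $\n=F/R$ with $R\ne0$ and $\dim\n/\n^2=m$, then $\n\oplus\ab_1$ is not
$k$-rigid.
\end{proposition}

\begin{proof}
Since $F$ is nilpotent, $[F,R]\ne R$. Choose a hyperplane $S$ of $R$ containing
$[F,R]$. Then $S$ is an ideal of $F$, and $R/S$ is a central line of $\e=F/S$
with quotient $\n$. The algebra $\e$ is at most $k$-step nilpotent and is
generated by $m$ elements, whereas $\n\oplus\ab_1$ needs $m+1$. Lemma
\ref{lem:ext} applies.
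\end{proof}

\begin{proposition}\label{prop:free}
If $(m,k)\ne(2,2)$, then $F\oplus\ab_1$ is not $k$-rigid.
\end{proposition}

\begin{proof}
Let $r=\dim F^2$. By (F3) and the grading, $[x_1,x_2]$ is linearly independent
of $[x_1,x_3]$ if $m\ge3$, and of $[x_1,[x_1,x_2]]$ if $k\ge3$. So $r\ge2$. By
(F2), the derivations that send the generators into $F^2$ form a space of
dimension
\[ mr\ \ge\ m+r\ =\ \dim F\ >\ \dim F/Z(F). \]
Hence one of them, $D$, is not inner. Let $\e=\K D\ltimes F$.

The Leibniz rule gives $DF^i\subseteq F^{i+1}$, so $\e^i=F^i$ for $i\ge2$, and
$\e^{k+1}=0$. If $aD+u$ is central in $\e$, with $a\in\K$ and $u\in F$, then
$aD=-\ad_u$ on $F$, which forces $a=0$ and $u\in Z(F)$. Thus $\e$ has a smaller
center than $F\oplus\ab_1$, and Lemma \ref{lem:ext} applies.
\end{proof}

The two propositions together give the main theorem.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and let $\g\in\N_{n,k}$ have a direct factor $\ab_l$ with $l\ge1$.
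Then $\g$ is rigid in $\N_{n,k}$ if and only if $\g\cong\ab_1$, $\g\cong\ab_2$,
or $k=2$ and $\g\cong\h_1\oplus\ab_1$.
\end{theorem}

\begin{proof}
Write $\g=\n\oplus\ab_1$, where $\n$ may have abelian factors of its own, and
let $m=\dim\n/\n^2$. By (F1), $\n=L_{(k)}(m)/R$ for some ideal $R$. If $m\le1$,
then $\g$ is $\ab_1$ or $\ab_2$. If $m\ge2$, Propositions \ref{prop:nonfree} and
\ref{prop:free} show that $\g$ is not $k$-rigid unless $R=0$ and $m=k=2$, in
which case $\n=L_{(2)}(2)=\h_1$.

It remains to see that the exceptions are rigid. The varieties $\N_{1,k}$ and
$\N_{2,k}$ are points. Let $\q\in\N_{4,2}$ be non-abelian. It is not a quotient
of the $3$-dimensional algebra $L_{(2)}(2)$, so $\dim\q/\q^2=3$ by (F1). Its
bracket is then a non-zero alternating form on $\q/\q^2$ with values in the
central line $\q^2$. Such a form has rank $2$, so $\q\cong\h_1\oplus\ab_1$.
Therefore the orbit of $\h_1\oplus\ab_1$ is the open set
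$\N_{4,2}\setminus\{0\}$.
\end{proof}

\begin{remark}
The proof shows that each non-exceptional $\g$ lies in the orbit closure of a
single non-isomorphic algebra $\e\in\N_{n,k}$. The only property of $\K$ it uses
is that $\K$ is infinite.
\end{remark}

\begin{remark}
Neither of the two constructions suffices alone. A central extension of
$L_{(k)}(m)$ that is at most $k$-step nilpotent splits, by freeness. A
derivation of a Heisenberg Lie algebra with image in the commutator is inner.
For $k=2$ the algebra $\h_1$ meets both obstructions.
\end{remark}

\subsection{Non-perfect and solvable Lie algebras}

When nilpotency need not be preserved, one deformation is enough. It is the one
used in \cite[Theorems 6.3 and 6.4]{BTS}.

\begin{theorem}\label{thm:nonperfect}
Let $\g=\mathfrak{s}\oplus\ab_l\in\Lie_n$, where either $l\ge2$, or $l=1$ and
$\mathfrak{s}^2\ne\mathfrak{s}$. Then $\g$ is not rigid in $\Lie_n$. If
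$\g\in\Sol_{n,k}$ with $k\ge2$, it is not rigid in $\Sol_{n,k}$ either.
\end{theorem}

\begin{proof}
We have $\g=\q\oplus\K c$ with $c$ central and $\q^2\ne\q$. Choose a non-zero
linear form $\chi$ on $\q$ vanishing on $\q^2$, and consider the semidirect
products given by $[u,c]_t=t\chi(u)c$ for $u\in\q$. For $t\ne0$ the commutator
is the direct sum of Lie algebras $\q^2\oplus\K c$. It is larger than $\g^2$,
while all later terms of the derived series are those of $\g$. Section
\ref{subsec:lin} gives both assertions.
\end{proof}

\section{Free nilpotent Lie algebras}

Again let $m,k\ge2$ and $F=L_{(k)}(m)$, and put $n=\dim F$. The following
statements are \cite[Theorems 4.1 and 4.3]{BTS}.

\begin{theorem}\label{thm:free-nonrigid}
If $(m,k)\ne(2,2)$, then $F$ is not rigid in $\N_{n,k+1}$.
\end{theorem}

\begin{proof}
Write $G=L_{(k+1)}(m)=V\oplus G^{k+1}$, where $V$ is spanned by the brackets of
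length at most $k$ in the generators. By (F3), $y=\ad_{x_1}^{k-1}x_2$ is a
non-zero element of $V$. The subspace $[G,y]\subseteq G^{k+1}$ is spanned by the
elements $[x_i,y]$, which have degree at least $k-1$ in $x_1$. By (F3) it misses
$\ad_{x_2}^kx_3$ if $m\ge3$, and $\ad_{x_2}^kx_1$ if $k\ge3$. So there is a
non-zero linear form $\alpha$ on $G^{k+1}$ vanishing on $[G,y]$.

Let $p_t:G\to V$ be the identity on $V$ and $w\mapsto t\alpha(w)y$ on $G^{k+1}$.
Its kernel contains $[G,y]$ and is contained in $\K y+G^{k+1}$, so it is an
ideal. The brackets $\mu_t(u,v)=p_t([u,v])$ on $V\cong G/\ker p_t$ therefore
form a linear deformation of $\mu_0\cong F$ in $\N_{n,k+1}$. For $t\ne0$ we have
$p_t(G^{k+1})\ne0$, so $\mu_t\notin\N_{n,k}$ and $\mu_t\not\cong F$.
\end{proof}

\begin{theorem}\label{thm:free-rigid}
$F$ is rigid in $\N_{n,k}$.
\end{theorem}

\begin{proof}
We follow \cite[Theorem 6.3]{BST}. The brackets in $\N_{n,k}$ whose commutator
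has dimension at least $n-m$ form an open set, as this is a lower bound on a
rank. By (F1) they are exactly the $n$-dimensional quotients of $F$, that is,
the brackets isomorphic to $F$.
\end{proof}

\end{document}
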